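# Breather-to-soliton and rogue wave-to-soliton transitions of arbitrary order in an inhomogeneously broadened erbium-doped fiber with higher-order effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all travelling solitons on a plane wave for the fourth-order nonlinear Schrödinger and Maxwell–Bloch system. The line shape is arbitrary, the population inversion may change sign finitely often, and no form is assumed for the profile. A breather or rogue wave (RW) of any order travels rigidly if and only if its eigenvalues, with multiplicity, are zeros of one explicit function. Every soliton arises in this way. Its order is at most $2+\lfloor \ell/2\rfloor$, where $\ell$ counts the sign changes of the atomic weight across the line, and this bound is sharp. For a single line we obtain a rational soliton with five times the background amplitude. Under a spectral condition, the symmetric converted solitons also persist for non-integrable coefficients.

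**Keywords:** higher-order nonlinear Schrödinger and Maxwell–Bloch system; inhomogeneous broadening; breather-soliton dynamics; rogue wave-soliton dynamics

## 1 Introduction

A pulse in a fiber can keep its shape through a balance of dispersion and Kerr nonlinearity [1], or through self-induced transparency [2]. Both mechanisms act in an erbium-doped fiber, which is modelled by a nonlinear Schrödinger (NLS) equation coupled to the Maxwell–Bloch (MB) equations [3]. Short pulses require higher-order terms. Moreover, the resonance frequencies of ions in glass are spread over a broad line.

We therefore consider the system

$$
\begin{aligned}
E_z={}&i(E_{tt}+2|E|^2E)+i\tau\big(E_{tttt}+8|E|^2E_{tt}+2E^2E^*_{tt}\\
&+6E^*E_t^2+4|E_t|^2E+6|E|^4E\big)+2\int p\,d\nu(\omega),\\
p_t={}&2i\omega p+2E\eta,\qquad \eta_t=-(Ep^*+E^*p).
\end{aligned}\tag{1.1}
$$

Here $E$ is the field envelope and $\tau\neq0$ is real. The atoms of frequency $\omega$ have polarization $p$ and inversion $\eta$. The line shape $\nu$ is any finite positive measure.

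For one sharp line, the Lax pair, the Darboux transformation (DT), and higher-order breathers and RWs of System (1.1) are given in Ref. [4]. Wang, Li and Qi [5] found a locus of eigenvalues on which the first-order breather and RW become solitons or periodic waves.

Such conversions are also known for the NLS-MB system [6], the NLS hierarchy [7], the multiple self-induced transparency system [8], an inhomogeneous Hirota-MB system [9] and coupled fourth-order equations [10]. Collisions of converted waves are studied in Ref. [11]. Crabb and Akhmediev [12] converted two-breather solutions by tuning the free coefficients of an extended NLS equation. Inverse scattering for the broadened MB equations on a background is developed in Ref. [13]. These conversion results start from explicit solutions, and we know of no classification of the solitons of System (1.1), even for one line.

Which solutions of order $N$ can be converted, and does conversion produce every soliton? We answer both questions. Theorem 1 is a necessary and sufficient transition condition for every order and line shape. The condition of Ref. [5] is its first-order, single-line case. Theorem 2 lists all solitons and bounds their order, and Theorem 3 shows that the bound is sharp. Theorem 4 treats non-integrable coefficients.

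Several tools are borrowed. Stationary Lax equations are standard in finite-gap theory [14]. Removing poles one at a time follows the factorization of rational loops [15]. Lemma 3 is a version of the factorization of generalized Nevanlinna functions [16]. The use of reversibility to continue homoclinic orbits goes back to Devaney [17].

Section 2 treats breather-to-soliton conversions and the classification. Section 3 treats RWs, Section 4 the non-integrable fiber, and Section 5 concludes.

## 2 Breather-to-soliton conversions

### 2.1 Background and travelling waves

Fix $d>0$ and real $b$, and put $\xi=b/2-\omega$. System (1.1) has the plane waves

$$
E=de^{i\rho},\qquad p=-ic\,de^{i\rho},\qquad \eta=c\,\xi,\qquad \rho=az+bt,\tag{2.1}
$$

where $c=c(\xi)$ is real and

$$
a=a_0-2\int d\mu,\qquad a_0=2d^2-b^2+\tau(b^4-12b^2d^2+6d^4),\qquad d\mu=c\,d\nu .
$$

We regard the atomic weight $\mu$ as a signed measure in $\xi$, with $\int(1+|\xi|)\,d|\mu|<\infty$. We assume that $\mu$ has at most $\ell<\infty$ sign changes: the real axis splits into $\ell+1$ intervals on each of which $\mu$ has one sign. If $\eta$ has one sign across the line, we can take $\ell=1$. Ref. [5] has one line with $\eta=1$.

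A *travelling wave* is a classical solution for which $q=Ee^{-i\rho}$, $pe^{-i\rho}$ and $\eta$ depend on $(t,z)$ only through $s=t+vz$, with $v$ real. It *approaches the background* along a sequence $|s_n|\to\infty$ if, for some $\theta$ and $\nu$-almost all $\omega$,

$$
(q,q',q'',q''')\to(de^{i\theta},0,0,0),\qquad (pe^{-i\rho},\eta)\to(-ic\,de^{i\theta},c\,\xi).
$$

It is a *soliton* if every sequence $|s_n|\to\infty$ has such a subsequence.

Let $\lambda$ be the spectral parameter, $k=\lambda+b/2$, and $\sigma_j$ the Pauli matrices. Define

$$
U(k)=-ik\sigma_3+\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad
ic\,M=\begin{pmatrix}\eta&-pe^{-i\rho}\\-p^*e^{i\rho}&-\eta\end{pmatrix}.
$$

Write $U_\theta$ for $U$ with $q=de^{i\theta}$. The quantity $\eta^2+|p|^2$ is independent of $t$, so it has its background value in any wave that approaches the background. The Bloch equations then read

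$$
M_s=[U(\xi),M],\qquad M\in su(2),\qquad M^2=-(\xi^2+d^2)I.\tag{2.2}
$$

Let $W=-i\sigma_3+O(1/k)$ be the usual formal series with $W_s=[U,W]$ and $W^2=-I$ [14]. We use the following fact.

**(F)** Every traceless formal Laurent series $Y$ in $1/k$ with $Y_s=[U,Y]$ equals $g(k)W$, with $g$ independent of $s$.

Indeed, $g=-\frac12\operatorname{tr}(YW)$ is independent of $s$. A leading coefficient of $Y-gW$ would be traceless, commute with $\sigma_3$ and be trace-orthogonal to $\sigma_3$. It must therefore vanish.

After conjugation by $e^{-i\rho\sigma_3/2}$, the $z$-part of the Lax pair of Ref. [4], averaged over the line, is

$$
V=[(2\lambda^2-8\tau\lambda^4)W]_++\int\frac{M\,d\mu}{\xi-k},
$$

where $[\cdot]_+$ is the polynomial part. Given (2.2), the field equation for a travelling wave is thus equivalent to

$$
L_s=[U,L],\qquad L=V-vU-\tfrac{i}{2}a\sigma_3.\tag{2.3}
$$

We introduce the *velocity function*

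$$
\begin{aligned}
f(k)&=f_0(k)+\int\frac{d\mu(\xi)}{\xi-k},\\
f_0(k)&=2k-2b-v+\tau\big[-8k^3+16bk^2+4(d^2-3b^2)k+4b^3-8bd^2\big].
\end{aligned}\tag{2.4}
$$

Expansion at infinity gives $[f_0\sqrt{k^2+d^2}]_+=2\lambda^2-8\tau\lambda^4-vk+a_0/2$. Hence

$$
L=\big[f_0\sqrt{k^2+d^2}\,W\big]_++\int\Big(\frac{M}{\xi-k}+i\sigma_3\Big)d\mu.\tag{2.5}
$$

### 2.2 Solutions of order $N$

Let $k_0$ lie in the upper half-plane $\mathbb C^+$. Let $\varphi\ne0$ solve $\varphi_s=U(k_0)\varphi$, and let $\Pi$ be the orthogonal projector onto $\varphi$. One step of the DT is

$$
T=(k-k_0)\Pi+(k-k_0^*)(I-\Pi),\qquad q\mapsto q+4(\operatorname{Im}k_0)\,\Pi_{12}.\tag{2.6}
$$

The matrix $T$ maps solutions of the old linear problem to solutions of the new one. Up to a scalar factor, its inverse is the step with the same $k_0$ and projector $I-\Pi$.

Apply finitely many steps to $de^{i\theta}$, and let $T$ now denote their product. Put

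$$
S=TU_\theta T^{-1},\qquad M(\xi,s)=S(\xi,s).\tag{2.7}
$$

We call $(q,M)$ a *Darboux profile*. The breathers, RWs and hybrid solutions of Ref. [4] have such profiles at each fixed $z$. The *eigenvalues* of the profile are the poles of $S$ in $\mathbb C^+$, counted with multiplicity. Their number $N$ is its *order*.

The matrix $S$ is traceless and rational in $k$, has no real poles, and satisfies

$$
S_s=[U,S],\quad S^2=-(k^2+d^2)I,\quad S(k^*)^\dagger=-S(k),\quad S=-ik\sigma_3+O(1).\tag{2.8}
$$

**Lemma 1.** *Let $S$ be traceless and rational in $k$, without real poles, and satisfy (2.8). Then $S=TU_\theta T^{-1}$, where $T$ has exactly $m$ steps at each pole of order $m$ in $\mathbb C^+$, and no others.*

*Proof.* Let $k_0$ be such a pole. Since $S^2$ is regular, the leading coefficient of $S$ at $k_0$ is nilpotent. It solves the Lax equation at $k_0$, so its kernel is spanned by a solution $\varphi$.

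Use an orthonormal basis whose first vector is parallel to $\varphi$. Then $S_{12}$ has pole order $m$, and $S_{11}$ has order at most $m-1$. From $S_{11}^2+S_{12}S_{21}=-(k^2+d^2)$, the order of $S_{21}$ is at most $m-2$.

In this basis the step (2.6) is $\operatorname{diag}(k-k_0,k-k_0^*)$. Conjugation by it lowers the pole order to $m-1$. It preserves (2.8) and the other pole orders in $\mathbb C^+$.

Repeating this, we reach $S=-ik\sigma_3+S_0(s)$. The equation for $S^2$ makes $S_0$ off-diagonal. The Lax equation then gives $S=U$ and $q'=0$, and so $|q|=d$. Inverting the steps proves the lemma. ∎

The same computation shows that a step raises the pole order whenever $\varphi$ is not an eigenvector of the leading coefficient of $S$ at $k_0$. Hence profiles with any prescribed eigenvalues exist.

### 2.3 The transition condition

**Theorem 1.** *A Darboux profile with distinct eigenvalues $k_j$ of multiplicities $m_j$ is the profile of a travelling wave with parameter $v$ if and only if*

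$$
f(k_j)=f'(k_j)=\dots=f^{(m_j-1)}(k_j)=0\quad\text{for all }j.\tag{2.9}
$$

*In that case $L=fS$.*

*Proof.* By (F), $S=\sqrt{k^2+d^2}\,W$. Thus $S=U+S_-$, where $S_-$ is the sum of the principal parts of $S$. Eq. (2.5) gives

$$
Y:=fS-L=f_0S-[f_0S]_++\int\frac{S_-(k)-S_-(\xi)}{\xi-k}\,d\mu.\tag{2.10}
$$

The right side is rational in $k$, vanishes at infinity, and has poles only at those of $S$. Since $L$ is regular off the real axis, $Y$ is the sum of the principal parts of $fS$ at these poles. Hence (2.9) is equivalent to $Y=0$. If $Y=0$, then $L=fS$ satisfies (2.3).

Conversely, (2.3) implies $Y_s=[U,Y]$. By (F), $Y=gS$ with $g$ rational and $g(\infty)=0$. The matrix $S$ vanishes nowhere, because $S^2$ has only simple zeros. The pole orders of $Y$ do not exceed those of $S$. So $g$ has no poles, and $g=0$. ∎

For one line with $\eta=1$ we have $f=2\kappa-v$, with $\kappa$ as in Ref. [5]. For $N=1$, Eq. (2.9) reduces to the condition $\operatorname{Im}\kappa=0$ found there.

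### 2.4 Localization

Let $\Gamma=\{iy:0<y<d\}$, the segment of Akhmediev eigenvalues. The coefficients of $T$ are bounded in $s$, and $\det T$ does not depend on $s$. So every sequence $|s_n|\to\infty$ has a subsequence along which $T$ converges and $S$ tends to a limit $S_\infty$.

**Lemma 2.** *If all eigenvalues on $\Gamma$ have even multiplicity, every $S_\infty$ equals some $U_\theta$. Otherwise every $S_\infty$ has a pole.*

*Proof.* Take $T$ from Lemma 1, and rotate the phase so that the seed is $U_0$. Let $k_0$ be an eigenvalue of multiplicity $m$.

Since $S$ has pole order $m$, the matrix $TU_0\operatorname{adj}T$ is nonzero at $k_0$. Hence some column $y(k)$ of $\operatorname{adj}T(k,0)$ is nonzero at $k_0$, and $y(k_0)$ is not an eigenvector of $U_0(k_0)$. The vector $Te^{sU_0}y$ solves the transformed linear problem. It is $O((k-k_0)^m)$ at $s=0$, and therefore at every $s$.

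Put $\chi^2=-(k^2+d^2)$ and $g^\pm=T(\chi\pm U_0)y$. Then

$$
e^{s\chi}g^++e^{-s\chi}g^-=2\chi\,Te^{sU_0}y=O((k-k_0)^m),\tag{2.11}
$$

$$
Sg^\pm=\pm\chi g^\pm,\qquad \det[g^+,g^-]=-2\chi\det T\,\det[y,U_0y].
$$

Up to nonvanishing factors, the entries of $S\det T$ are therefore $g_1^+g_1^-$, $g_2^+g_2^-$ and $g_1^+g_2^-+g_2^+g_1^-$. So $S_\infty$ is regular at $k_0$ exactly when the vanishing orders of the limits of $g^+$ and $g^-$ add up to at least that of $\det T$.

If $k_0\notin\Gamma\cup\{id\}$, then $\operatorname{Re}\chi(k_0)\ne0$. By (2.11), one of the two limits vanishes to order $m$, and $S_\infty$ is regular at $k_0$.

If $k_0\in\Gamma\cup\{id\}$, use the local coordinate $\varepsilon=\chi-\chi(k_0)$. In it, $\det T$ has order $n=m$ on $\Gamma$ and $n=2m$ at $id$. Put $r=\lfloor n/2\rfloor$ and $\zeta=e^{-2s\chi(k_0)}$, so $|\zeta|=1$. Expand $g^\pm=\sum g_j^\pm\varepsilon^j$, with coefficients bounded in $s$. Setting $\varepsilon=x/s$ in (2.11) gives

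$$
\sum_j s^{-j}x^j\big(g_j^++\zeta e^{-2x}g_j^-\big)=O(x^n).\tag{2.12}
$$

The functions $x^j$ and $x^je^{-2x}$ with $j<r$ form a basis of the kernel of $\partial_x^r(\partial_x+2)^r$. A combination of them is thus determined by its first $2r$ Taylor coefficients. The remaining terms of (2.12) contribute $O(|s|^{-r})$ to these coefficients. Therefore $g_j^\pm=O(|s|^{j-r})\to0$ for $j<r$. If $n$ is even, $S_\infty$ is regular at $k_0$.

If $n=2r+1$, apply $\partial_x^r(\partial_x+2)^r$ to (2.12) at $x=0$. This gives $g_r^++(-1)^r\zeta g_r^-\to0$. The limits of $g_r^\pm$ cannot both vanish, since $\det[g^+,g^-]$ is independent of $s$ and has order $2r+1$. So neither vanishes, and $S_\infty$ has a pole.

Finally, an $S_\infty$ without poles equals some $U_\theta$, by the last three relations in (2.8). ∎

### 2.5 A rule of signs

**Lemma 3.** *On $\mathbb C^+$ we have $f=PH/R$, where*

- *$P$ is a real polynomial of degree at most $\ell+4$;*
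- *$R$ is a real polynomial with only real zeros;*
- *$H$ is holomorphic and zero-free, with $\operatorname{Im}H\ge0$.*

*In particular, $f$ has at most $2+\lfloor\ell/2\rfloor$ zeros in $\mathbb C^+$, counted with multiplicity.*

*Proof.* The case $\mu=0$ is trivial. Suppose next that $\mu$ consists of nonzero masses at $\xi_1<\dots<\xi_J$, with $\ell'\le\ell$ sign changes.

If the masses at $\xi_j$ and $\xi_{j+1}$ have the same sign, then $f$ has a zero $x_j$ between these points. Let $H$ be the product of $(k-x_j)/(k-\xi_j)$ over these $J-1-\ell'$ gaps. Its argument is the total angle subtended at $k$ by disjoint intervals, so it lies in $[0,\pi)$. Let $R$ be the product of $k-\xi_j$ over the other $\ell'+1$ poles. Then $P=fR/H$ is a real polynomial of degree $\ell'+4$.

For general $\mu$, approximate it by point masses on each interval of constant sign, so that $f_n\to f$ locally uniformly in $\mathbb C^+$. Normalize by positive constants so that $|H_n(i)|=|R_n(i)|=1$. The $H_n$ form a normal family, and the $R_n$ have bounded degree and real zeros. Along a subsequence they converge to functions $H$ and $R$ of the stated kind. Then $P_n=f_nR_n/H_n$ converges to a real polynomial of degree at most $\ell+4$, which is nonzero because $f\not\equiv0$. ∎

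### 2.6 All solitons

**Theorem 2.** *The solitons of System (1.1) with parameter $v$ on the background (2.1) are exactly the Darboux profiles that satisfy (2.9) and whose eigenvalues on $\Gamma$ have even multiplicity. Their order obeys*

$$
N\le2+\lfloor\ell/2\rfloor.\tag{2.13}
$$

*Any travelling wave that approaches the background along a single sequence is one of them.*

*Proof.* Such a profile travels by Theorem 1, and each $S_\infty$ is some $U_\theta$ by Lemma 2. The equation $S_s=[[S]_+,S]$ expresses the derivatives of $q$ polynomially in the coefficients of $S$, so they tend to zero. The wave is thus a soliton, and Lemma 3 gives (2.13).

Conversely, let a travelling wave approach the background along $s_n$. On the background, $L=fU_\theta$ by Theorem 1 with $N=0$. Dominated convergence in (2.5) gives $L(k,s_n)\to fU_\theta$. By (2.3), $\det L$ is independent of $s$. Writing $L=\sum_{j=1}^3 iL_j\sigma_j$, we obtain

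$$
L_1^2+L_2^2+L_3^2=(k^2+d^2)f^2.\tag{2.14}
$$

Fix $s$ and put $S=L/f$. Let $\mathbf L,\mathbf M,\mathbf S$ be the coefficient vectors of $L,M,S$ in the basis $i\sigma_j$. For a broadened line, $L$ and $f$ have cuts on the real axis. We show that $S$ is nevertheless rational.

*Step 1: $\mathbf S$ has real boundary values.* By Fatou's theorem, the boundary values from $\mathbb C^+$ satisfy

$$
\operatorname{Im}\mathbf L=\pi\mu'\mathbf M,\qquad \operatorname{Im}f=\pi\mu'
$$

at almost every real $\xi$. Here $\mu'$ is the density of the absolutely continuous part of $\mu$. By (2.2), $|\operatorname{Im}\mathbf L|^2=(\xi^2+d^2)(\operatorname{Im}f)^2$. Adding twice this identity to the real part of (2.14) gives $|\mathbf L|^2=(\xi^2+d^2)|f|^2$.

The boundary values of $f$ are nonzero almost everywhere, since those of $H$ in Lemma 3 are. So $\sum|S_j|^2=\sum S_j^2=\xi^2+d^2$, which forces $\mathbf S$ to be real.

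*Step 2: $S$ is rational.* We use two facts about the Smirnov class of $\mathbb C^+$ [18]. It is an algebra containing every holomorphic function whose imaginary part has one sign. Any member with bounded boundary values is bounded.

Let $D$ be the monic real polynomial formed from the non-real zeros of $P$. By Lemma 3, $D/f$ is in the Smirnov class. So is each $L_j$, being a polynomial plus the Cauchy integral of a finite real measure. By Step 1, $D\mathbf S/(k+i)^{\deg D+1}$ is bounded in $\mathbb C^+$.

Since $D\mathbf S$ has real boundary values, it extends by reflection to an entire function of polynomial growth. It is therefore a polynomial, and $S$ is rational without real poles.

*Step 3: the wave is a Darboux profile.* As $k\to i\infty$, $L=8i\tau k^4\sigma_3+O(k^3)$ and $f=-8\tau k^3+O(k^2)$. Together with (2.3) and (2.14), this shows that $S$ satisfies (2.8). Lemma 1 applies.

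Let $\tilde L$ be (2.5) with $M$ replaced by $S(\xi)$. By (2.10),

$$
\int\frac{M-S(\xi)}{\xi-k}\,d\mu=fS-\tilde L
$$

is rational without real poles. Stieltjes inversion gives $M=S(\xi)$ for $|\mu|$-almost every $\xi$. So the wave is a Darboux profile, and Theorem 1 gives (2.9). Since $S(k,s_n)\to U_\theta$, Lemma 2 gives the parity condition. ∎

In particular, **if the inversion has one sign, no soliton has order above two, whatever the line shape.**

### 2.7 One resonance line

Let $\mu=c\,\delta_\xi$ with $c\neq0$. Then $(k-\xi)f$ is a real quartic. Its leading coefficient is $-8\tau$, its roots sum to $\xi+2b$, and its value at $k=\xi$ is $-c$. If $k_1\in\mathbb C^+$ is a root, the roots other than $k_1,k_1^*$ are therefore $x_2\pm iy_2$, where

$$
x_2=b+\frac{\xi}{2}-\operatorname{Re}k_1,\qquad y_2^2=\frac{c}{8\tau|k_1-\xi|^2}-(x_2-\xi)^2.\tag{2.15}
$$

A converted wave of Ref. [5] thus has a co-moving partner exactly when $y_2^2>0$. By Theorem 2, there are five kinds of second-order solitons:

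1. two distinct eigenvalues off $\Gamma\cup\{id\}$;
2. a double eigenvalue off $\Gamma\cup\{id\}$;
3. the eigenvalue $id$ together with one off $\Gamma\cup\{id\}$;
4. the double eigenvalue $id$;
5. a double eigenvalue on $\Gamma$.

The last kind is localized, although a simple eigenvalue on $\Gamma$ gives a periodic wave.

The M-shaped soliton in Fig. 5 of Ref. [5] has $d=1$, $b=2$, $\omega=\frac12$, $\eta=1$ and $\lambda_1=0.9+0.8i$. Here $\tau=\frac{450}{637}$, $v=-\frac{25}{637}$, and

$$
\big(k-\tfrac12\big)f=-8\tau\big(k^2-\tfrac{19}{5}k+\tfrac{17}{4}\big)\big(k^2-\tfrac{7}{10}k+\tfrac{17}{72}\big).\tag{2.16}
$$

Its partner is $\lambda_2=-\frac{13}{20}+i\frac{\sqrt{409}}{60}$. Every two-breather profile with these eigenvalues travels rigidly.

## 3 RW-to-soliton conversions

An RW of order $N$ has the single eigenvalue $id$ with multiplicity $N$. By Theorems 1 and 2, it becomes a soliton exactly when $f$ vanishes to order $N$ at $id$. This can be arranged for every $N$.

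**Theorem 3.** *Let $N\ge2$, $d>0$ and $k_1,\dots,k_N\in\mathbb C^+$, with repetitions allowed. There are $b$, $v$, $\tau\ne0$ and a background with $2N-3$ sharp lines for which these are the zeros of $f$ in $\mathbb C^+$. Hence (2.13) is sharp, and the least number of lines that can convert an RW of order $N$ is $2N-3$.*

*Proof.* Let $J=2N-3$. Choose real $\xi_1<\dots<\xi_J$ and expand

$$
F(k)=\frac{\prod_j(k-k_j)(k-k_j^*)}{\prod_l(k-\xi_l)}=k^3+e_1k^2+e_2k+e_3+\sum_l\frac{r_l}{k-\xi_l}.
$$

Comparison with (2.4) shows that $f=-8\tau F$ exactly when

$$
\begin{gathered}
b=-\frac{e_1}{2},\qquad \frac1\tau=6b^2-2d^2-4e_2,\\
v=-2b+\tau(8e_3+4b^3-8bd^2),\qquad \mu=8\tau\sum_l r_l\,\delta_{\xi_l}.
\end{gathered}\tag{3.1}
$$

The expression for $1/\tau$ is $-\frac52\xi_J^2+O(\xi_J)$, so it is nonzero for large $\xi_J$. The $r_l$ alternate in sign, so $\mu$ has $2N-4$ sign changes. Choosing the $k_j$ off $\Gamma$ gives solitons that attain (2.13). Fewer lines give at most $2N-5$ sign changes, and (2.13) then excludes order $N$. With no line at all, $f$ is cubic and the order is at most one. ∎

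For $N=2$ and $k_1=k_2=id$ we have $e_1=\xi$, $e_2=\xi^2+2d^2$ and $e_3=\xi^3+2d^2\xi$. Thus the second-order RWs of the single-line system convert if and only if

$$
\omega=\frac{5b}{2},\quad \tau=-\frac{1}{10(b^2+d^2)},\quad c=8\tau(4b^2+d^2)^2,\quad v=\frac{2b(2b^2+d^2)}{b^2+d^2}.\tag{3.2}
$$

The normalization $\eta=1$ of Ref. [5] becomes $8b(4b^2+d^2)^2=5(b^2+d^2)$, which has a positive root $b$ for every $d$.

The central profile of the second-order RW [19] now gives the exact soliton

$$
E=d\left[1+\frac{12(3-6y^2-y^4)}{9+27y^2+3y^4+y^6}\right]e^{i\rho},\qquad y=2d(t+vz),\tag{3.3}
$$

with $p$ and $\eta$ given by (2.7). It keeps the peak amplitude $5d$ at every distance. By (2.6), the first-order W-shaped soliton cannot exceed $3d$.

## 4 Converted solitons in a non-integrable fiber

The coefficient ratios in System (1.1) are special. We now replace its field equation by

$$
\begin{aligned}
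E_z={}&i(E_{tt}+\alpha_0|E|^2E)+i\tau\big(E_{tttt}+\alpha_1|E|^2E_{tt}+\alpha_2E^2E_{tt}^*\\
&+\alpha_3E^*E_t^2+\alpha_4|E_t|^2E+\alpha_5|E|^4E\big)\\
&+\alpha_6E_{ttt}+\alpha_7|E|^2E_t+\alpha_8E^2E_t^*+2\int p\,d\nu ,
\end{aligned}\tag{4.1}
$$

with $\alpha\in\mathbb R^9$. System (1.1) corresponds to $\alpha^0=(2,8,2,6,4,6,0,0,0)$. We keep $d,b,c,v$ fixed and adjust the real number $a$ so that (2.1) remains a solution.

**Theorem 4.** *Suppose there are $J$ sharp lines, each with $c\ne0$, and that $f$ has $N=(J+3)/2$ distinct zeros in $\mathbb C^+\setminus(\Gamma\cup\{id\})$. Then for every $\alpha$ near $\alpha^0$ there are at least $3^N-1$ nontrivial, exponentially localized solitons with $q(-s)=q^*(s)$. They are distinct modulo shifts and phase rotations, and tend uniformly to converted solitons as $\alpha\to\alpha^0$.*

*Proof.* Travelling waves solve a phase-invariant ODE for $X=(q,q',q'',q''',M_1,\dots,M_J)$, where $M_l=M(\xi_l)$. The phase space $\mathbb C^4\times(S^2)^J$ has dimension $4N+2$. For every $\alpha$, the ODE is reversed by

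$$
\mathcal RX=(q^*,-q'^*,q''^*,-q'''^*,-\sigma_1M_l\sigma_1).
$$

The set $\operatorname{Fix}\mathcal R$ has dimension $2N+1$, and the plane waves form a circle of equilibria. In Steps 1 and 2 we take $\alpha=\alpha^0$. Then $L(k)$ is a function on the phase space, and $L(\mathcal RX)=-\sigma_1L(X)\sigma_1$.

*Step 1: the stable manifold.* The zeros $k_j$ are simple, since the numerator of $f$ has degree $2N$. Choose $u_j$ with $U_0(k_j)u_j=\chi_ju_j$ and $\operatorname{Re}\chi_j>0$. Then $w_j=\sigma_1u_j$ is an eigenvector for $-\chi_j$.

For $A\subset\{1,\dots,N\}$, apply the DT at the $k_j$, $j\in A$, with the seed solutions

$$
e^{\chi_js}u_j+\gamma_je^{-\chi_js}w_j,\qquad\gamma_j\in\mathbb C,
$$

and rotate the phase by $\theta$. The order of the steps is immaterial, by the determinant formula for the DT [4]. Let $G_A(\theta,\gamma)$ be the resulting state at $s=0$, and write $G$ when $A$ is the full set. These maps are smooth. By Theorem 1, the flow acts on them by $\gamma_j\mapsto e^{-2\chi_js}\gamma_j$.

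Perform the step at $k_j$ last, and take $\theta=0$ to simplify notation. Let tildes denote the result of the other steps, so that $\Pi$ projects onto $\varphi=\tilde u_j+\gamma_j\tilde w_j$. Since $\tilde S(k_j)\varphi=\chi_j\varphi-2\chi_j\gamma_j\tilde w_j$,

$$
\operatorname*{Res}_{k_j}S=(k_j-k_j^*)(I-\Pi)\tilde S(k_j)\Pi=-2\chi_j\gamma_j\,T(k_j)w_j\,\frac{\varphi^\dagger}{|\varphi|^2}.
$$

From $L=fS$ we obtain

$$
L(k_j)\circ G=\gamma_jZ_j,\tag{4.2}
$$

where $Z_j$ is smooth and of rank one. If $\gamma_j=0$, then $S$ is regular at $k_j$. In that case $ST=TU_0$ shows that the range of $Z_j$ is the eigenline of $S(k_j)$ for $-\chi_j$.

By (4.2), $dG$ is injective at $\gamma=0$. The flow brings every point close to $\gamma=0$, so $G$ is an injective immersion. In particular, the linearization at a plane wave has at least $2N$ stable eigenvalues. Its spectrum is symmetric about zero by reversibility, and contains zero by phase invariance. So there are exactly $2N$ stable eigenvalues. The image of $G$ is therefore the union $\mathcal W$ of the strong stable manifolds of the plane waves, and has dimension $2N+1$.

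*Step 2: transversality.* Since $\sigma_1$ exchanges $u_j$ and $w_j$,

$$
\mathcal R\,G_A(\theta,(\gamma_j))=G_A(-\theta,(1/\gamma_j)).\tag{4.3}
$$

For nonempty $A$ and $\gamma_j=\pm1$, the point $X_*=G_A(0,\gamma)$ lies in $\operatorname{Fix}\mathcal R$. There are $3^N-1$ such points.

A step with $\gamma_j=0$ only rotates the plane wave and rescales the other $\gamma_l$ by nonzero constants. So $G_A$ is a reparametrization of $G$ restricted to $\{\gamma_j=0,\ j\notin A\}$, and $X_*\in\mathcal W$. Since $G$ is injective and shifts change $|\gamma_j|$, the corresponding solitons are distinct.

Let $Y=dG(\delta\theta,\delta\gamma)$ be tangent to $\operatorname{Fix}\mathcal R$ at $X_*$. For $j\notin A$, Eq. (4.2) and the symmetry of $L$ give

$$
\delta\gamma_j\,(Z_j+\sigma_1Z_j\sigma_1)=0 .
$$

At $X_*$ the matrix $\sigma_1$ anticommutes with $S(k_j)$, so it exchanges the two eigenlines. Thus $Z_j$ and $\sigma_1Z_j\sigma_1$ have different ranges, and $\delta\gamma_j=0$.

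Hence $Y$ is tangent to the image of $G_A$. By (4.3), $d\mathcal R=-I$ on that tangent space, so $Y=0$. The dimensions are complementary, so $\mathcal W$ meets $\operatorname{Fix}\mathcal R$ transversally at $X_*$.

*Step 3: perturbation.* For $\alpha$ near $\alpha^0$, the $2N$ stable eigenvalues stay separated from the others by a gap in real part. Compact parts of the corresponding strong stable manifolds then vary continuously in the $C^1$ topology [20]. Each transversal intersection therefore persists.

The orbit through the new intersection is symmetric. It tends exponentially to a plane wave as $s\to+\infty$, and by symmetry also as $s\to-\infty$. Continuous dependence and the uniform exponential tails give uniform convergence as $\alpha\to\alpha^0$. In particular the solitons remain distinct. ∎

For one line, the hypothesis says that the quartic of Section 2.7 has two distinct roots in $\mathbb C^+$ off $\Gamma\cup\{id\}$. This holds in (2.16). For those parameters, four first-order and four second-order solitons survive every sufficiently small change of the nine coefficients.

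## 5 Conclusions

We have classified the solitons of System (1.1) on a plane wave, for every line shape and every atomic weight with finitely many sign changes. All are converted breathers, RWs or hybrids, selected by Eq. (2.9) and a parity rule on the Akhmediev segment. Their order is at most $2+\lfloor\ell/2\rfloor$, and this value is attained. The single-line system of Ref. [5] supports second-order solitons, including (3.3), and none of higher order.

Under the hypothesis of Theorem 4, the symmetric solitons also exist on an open set of coefficients around the integrable ones. That theorem does not cover continuous line shapes or the rational solitons, and we have not addressed stability during propagation.

## References

1. A. Hasegawa, F. Tappert, Appl. Phys. Lett. 23, 142 (1973).
2. S. L. McCall, E. L. Hahn, Phys. Rev. Lett. 18, 908 (1967).
3. A. I. Maimistov, E. A. Manykin, Sov. Phys. JETP 58, 685 (1983).
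4. Y. Zhang, C. Z. Li, J. S. He, Rogue waves in a resonant erbium-doped fiber system with higher-order effects, arXiv:1505.02237.
5. L. Wang, S. Li, F.-H. Qi, Breather-to-soliton and rogue wave-to-soliton transitions in a resonant erbium-doped fiber system with higher-order effects, arXiv:1602.00077.
6. Y. Ren, Z.-Y. Yang, C. Liu, W.-L. Yang, Phys. Lett. A 379, 2991 (2015).
7. A. Chowdury, W. Krolikowski, Phys. Rev. E 95, 062226 (2017).
8. X. Wang, C. Liu, Optical rogue waves and W-shaped solitons in the multiple self-induced transparency system, arXiv:1606.09323.
9. A. Vithya, M. S. Mani Rajan, S. Arun Prakash, Nonlinear Dyn. 91, 687 (2018).
10. R. Han, M. Dong, L. Wang, Novel transition mechanisms of vector localized waves induced by the fourth-order effect, arXiv:2609.07335.
11. L. Duan, Z.-Y. Yang, C. Liu, W.-L. Yang, Prolific interaction structures and shape-changing collisions in an erbium-doped fiber system, arXiv:1601.03145.
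12. M. Crabb, N. Akhmediev, Two-breather solutions for the class I infinitely extended nonlinear Schrödinger equation and their special cases, arXiv:2009.09853.
13. G. Biondini, I. Gabitov, G. Kovačič, S. Li, Inverse scattering transform for two-level systems with nonzero background, arXiv:1907.06231.
14. F. Gesztesy, H. Holden, *Soliton Equations and Their Algebro-Geometric Solutions*, Vol. I, Cambridge University Press (2003).
15. C.-L. Terng, K. Uhlenbeck, Commun. Pure Appl. Math. 53, 1 (2000).
16. A. Dijksma, H. Langer, A. Luger, Yu. Shondin, Integral Equations Operator Theory 36, 121 (2000).
17. R. L. Devaney, Trans. Amer. Math. Soc. 218, 89 (1976).
18. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press (1970), Chapters 1–3.
19. N. Akhmediev, A. Ankiewicz, J. M. Soto-Crespo, Phys. Rev. E 80, 026601 (2009).
20. M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer (1977).
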